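\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Var}{Var}

\title{Non-mixing Arnold flows in genus two\\ by a category argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Fayad, Kanigowski and Zelada that a smooth area preserving flow on a genus $2$ surface can have a uniquely ergodic Arnold component that is not mixing. The shear is cancelled by moving the saddle loops, which reduces the main estimate to the intermediate value theorem. Any positive number of loops is allowed, and the examples form a residual set in an explicit family.
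\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Non-mixing Arnold flows}

Consider a smooth area preserving flow with non-degenerate fixed points on a closed oriented surface. The surface splits into finitely many \emph{integrable} components, filled with closed orbits, and \emph{quasi-minimal} components, in which every half-orbit that does not tend to a saddle is dense (see \cite[Section 3]{KOZ} for a statement and its history). On a quasi-minimal component the flow is a special flow above an interval exchange transformation (IET), and each passage near a saddle adds a logarithm to the roof function. Arnold \cite{Ar} observed that a homoclinic loop makes this contribution asymmetric: orbits on one side of the separatrix pass the saddle twice, and orbits on the other side only once. We use the terminology of \cite{FKZ}.

\begin{definition}
A special flow above an IET is an \emph{Arnold flow} if its roof is smooth inside the exchanged intervals, has logarithmic singularities at their endpoints, and the coefficients of the left-sided singularities and those of the right-sided ones have different sums. As in \cite{Ar,FKZ}, an endpoint need not be a true discontinuity of the IET.
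\end{definition}

Arnold expected these flows to be mixing as a rule. The following results confirm this and show its limits.

1) Sinai and Khanin \cite{SK} proved mixing above almost every rotation, and Kochergin \cite{Ko03,Ko04} extended their result to wider classes of angles and roofs.

2) Ulcigrai \cite{U07}, for one singularity, and Ravotti \cite{Ra}, in general, proved mixing above almost every IET.

3) Fayad, Kanigowski and Zelada \cite{FKZ} constructed a smooth flow in genus $2$ with four integrable components and one uniquely ergodic Arnold component that is not mixing.

Our purpose is to give an elementary proof of the last result, in the following form.

\begin{theorem}\label{main}
For every $\ell\geq1$ there is a smooth area preserving flow on a closed surface of genus $2$, with only non-degenerate fixed points, that has exactly $\ell$ integrable components and one quasi-minimal component. The latter is a uniquely ergodic Arnold component and is not mixing.
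\end{theorem}

As usual, unique ergodicity means that normalized area is the only invariant probability measure on the component that gives no mass to the saddles. The case $\ell=4$ is \cite[Theorem 1]{FKZ}. The case $\ell=1$ is a non-mixing example with only two components, as asked for in \cite[Question 1.1]{FKZ}. In Theorem B we also recover the result of \cite{FKZ} on their particular roof function. That theorem is not needed for Theorem \ref{main}.

\subsection{Cancellation of the shear. Relation to earlier work}

For symmetric logarithmic singularities absence of mixing is typical \cite{Ko72,U11}, although Chaika and Wright \cite{CW} found mixing exceptions. Absence of mixing is proved by finding almost periodic towers on which the ergodic sums of the roof have bounded oscillation. For a tower of height $q$ this calls for a derivative of size $O(q)$, whereas an asymmetric roof normally produces $q\log q$.

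Like \cite{CW,FKZ}, we work above a $\Z_2$ extension of a rotation, a construction that goes back to Veech, Katok and Sataev \cite{Ve,Ka,Sa}. For a dense set of parameters the extension splits into two invariant unions of intervals. The idea that the uneven distribution of such a set can compensate for the asymmetry of the roof is due to \cite{FKZ}. There the singularities have prescribed positions, and the compensation comes from an inductive construction of a continued fraction together with sharp estimates of ergodic sums.

We treat the positions of the loops as parameters instead. The proof has three steps.

$(i)$ Put the loops in the gaps of one invariant set. The asymmetric part of the roof is then smooth on that set, and its shear is measured by the integral of its derivative. As a loop crosses a gap, this integral goes from $+\infty$ to $-\infty$, so it vanishes somewhere.

$(ii)$ Make the rotation number rational. The invariant set becomes a periodic tower, on which the ergodic sum of the symmetric part of the roof has a closed form.

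$(iii)$ Such a tower survives small changes of the parameters, so Baire's theorem gives parameters with infinitely many of them.

The other ingredients are known, and we include their short proofs. The criterion for absence of mixing is Kochergin's \cite{Ko76}. Category arguments with periodic approximations go back to Katok and Stepin \cite{KS}, and towers coming from cylinders were used for symmetric roofs in \cite{CFKU}. The passage from ergodicity to unique ergodicity is Furstenberg's \cite{Fu}.

\subsection{The explicit construction}\label{sec:smooth}

The construction is standard (compare \cite[Section 7]{CF} and \cite{FKZ}). We give the details in order to identify the roof. Let $\T=\R/\Z$, $\alpha,\beta\in(0,1)$ and $p_1,\dots,p_\ell\in\T$. Put
$$x_0=-\alpha,\qquad x_1=\beta-\alpha,$$
and assume in this subsection that $x_0,x_1,p_1,\dots,p_\ell$ are distinct in $\T$.

\medskip
\noindent\emph{The surface.} Take two copies, indexed by $j\in\Z_2$, of the torus obtained from $\T\times[0,1]$ by identifying $(x,1)$ with $(x+\alpha,0)$. Cut both along $[x_0,x_1]\times\{1/2\}$ and reglue them crosswise. This gives a surface $M$ of genus $2$, which covers the torus twice with a branch point at each end of the slit. Near a branch point there is a complex coordinate $w$ with $x+iy=\mathrm{const}+w^2$. Hence $dx$ is a smooth closed form on $M$ whose only zeros are two non-degenerate saddles. Its leaves, oriented upwards, induce on $X=\{y=0\}=\T\times\Z_2$ the return map
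\begin{equation}\label{eq:T}
T(x,j)=\big(x+\alpha,\ j+\chi_{[0,\beta)}(x+\alpha)\big).
\end{equation}

\noindent\emph{The loops.} Let $\rho(x)=\exp(-x^2/(1-x^2))$ for $|x|<1$ and $\rho(x)=0$ otherwise. The function
$$H(x,y)=x+\rho(x)\rho(y)$$
equals $x$ outside $[-1,1]^2$. Its critical points are given by $y=0$ and $\rho'(x)=-1$. On $(0,1)$ the function $\rho'$ has mean $-1$ and vanishes at both ends, and $\rho''$ has the sign of $3x^4-1$. So there are exactly two critical points, both non-degenerate: a maximum and, to its right, a saddle.

Let $h_0$ be the saddle value. Writing $H=h$ as $\rho(y)=(h-x)/\rho(x)$, one reads off the level curves. The level $h_0$ consists of a homoclinic loop, which bounds a disc of closed curves around the maximum, and of two separatrices that leave the square along $x=h_0$. Every other curve outside the disc enters and leaves the square with the same value of $x$. It passes the saddle twice if $h$ is slightly less than $h_0$, and once if $h$ is slightly greater.

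In $\ell$ small squares with disjoint projections to $\T$, lying in the part $0<y<1/2$ of the torus $j=0$, replace $x$ by a rescaled and translated copy of $H$. Do this so that the saddle value of the $i$-th copy is $p_i$. The form $dx$ becomes a smooth closed form $\eta$, and the return map is still $T$.

\medskip
\noindent\emph{The flow.} By the Morse lemma, each of the $\ell+2$ saddles has positively oriented coordinates in which $\eta=d(\xi\zeta)$. Using a partition of unity, choose an area form $\omega$ equal to $d\xi\wedge d\zeta$ near each saddle. The vector field $W$ defined by $\omega(\cdot,W)=\eta$ is smooth, preserves $\omega$, and has the leaves of $\eta$ as its orbits.

Near a saddle $W=-\xi\partial_\xi+\zeta\partial_\zeta$, so the orbit with $\xi\zeta=h$ crosses the box $|\xi|,|\zeta|\leq\delta$ in time $2\log\delta-\log|h|$. The time spent outside the boxes is smooth in $h$ up to $h=0$, from either side. Thus the return time $f$ to $X$ is bounded away from $0$ and, up to terms that are smooth up to the singular point from either side, its singularities are
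\begin{equation}\label{eq:sing}
\begin{aligned}
&-\log|x-x_k| &&\text{on both sides of $(x_k,j)$, for $k,j\in\{0,1\}$},\\
&-\log|x-p_i| &&\text{on the right of $(p_i,0)$},\\
&-2\log|x-p_i| &&\text{on the left of $(p_i,0)$}.
\end{aligned}
\end{equation}
The $\ell$ open discs are integrable components. On their complement $M'$, every orbit other than the saddles and the loops meets $X$. So the flow on $M'$ is the special flow above $T$ under $f$, with $\omega$ corresponding to $dx\,dt$.

\section{Special flows above a $\Z_2$ extension of a rotation}\label{sec:special}

Let $\lambda$ be the normalized Lebesgue measure on $X$. Let $d$ be the metric given by arc length on each circle, the two circles being at distance $1$. We write $S_qf=\sum_{k=0}^{q-1}f\circ T^k$, and $\osc_Ef=\sup_Ef-\inf_Ef$. The special flow above $T$ under $f$ is denoted by $T^f$.

Define two functions on $\T$ by
$$\phi(x)=-\log|2\sin\pi x|,\qquad \psi(x)=-\log x-2\log(1-x)\qquad(0<x<1).$$
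For a parameter $(\alpha,\beta,p)\in(0,1)^2\times\T^\ell$ set
$$F_0(x,j)=\phi(x-x_0)+\phi(x-x_1),\qquad
F(x,j)=F_0(x,j)+\chi_{\{0\}}(j)\sum_{i=1}^\ell\psi(x-p_i).$$
Call $f$ a \emph{roof of type $F$} if $\inf f>0$ and $f-F$ has bounded variation. By \eqref{eq:sing}, the return time of Section \ref{sec:smooth} is of type $F$.

\begin{thmA}
For a residual set of $(\alpha,\beta,p)\in(0,1)^2\times\T^\ell$ the following hold.
\begin{enumerate}
\item[(i)] For every roof $f$ of type $F$, the flow $T^f$ is not mixing.
\item[(ii)] $T$ is uniquely ergodic, and all its forward and backward orbits are dense.
\end{enumerate}
\end{thmA}

\begin{proof}[Proof of Theorem \ref{main}]
Take a parameter from Theorem A for which $x_0,x_1,p_1,\dots,p_\ell$ are distinct, which is an open and dense condition. Consider the flow of Section \ref{sec:smooth}. By (ii), $M'$ is a single quasi-minimal component. An invariant probability measure on $M'$ with no mass on the saddles has none on the separatrices, by Poincar\'e recurrence. It therefore induces a finite $T$-invariant measure on $X$, and by (ii) it is the normalized area. The left-sided coefficients in \eqref{eq:sing} add up to $4+2\ell$ and the right-sided ones to $4+\ell$, so $M'$ is an Arnold component. By (i), it is not mixing.
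\end{proof}

The roof studied in \cite[Section 2]{FKZ} has left and right coefficients $3$ and $2$ above $x_0$, coefficients $1$ and $1$ above $x_1$, and coefficients $A$ and $A$ at the point $(0,1)$. It is of type
$$F_A(x,j)=F_0(x,j)+\psi(x-x_0)+A\chi_{\{1\}}(j)\phi(x).$$
The next result therefore contains \cite[Theorem A]{FKZ}, which provides one triple $(\alpha,\beta,A)$.

\begin{thmB}
For every $A>1$, the conclusions of Theorem A hold with $F_A$ in place of $F$, for a residual set of $(\alpha,\beta)\in(0,1)^2$.
\end{thmB}

Part (i) of the two theorems is proved in Sections \ref{sec:A} and \ref{sec:B}, and part (ii) in Section \ref{sec:ue}.

\section{Criterion for absence of mixing}

\subsection{Kochergin's criterion}

\begin{proposition}[Cf.\ Theorem 1 in \cite{Ko76}]\label{prop:koch}
Let $f$ be integrable with $\inf f>0$. Suppose that there are a constant $K$, integers $q_n\to\infty$ and sets $E_n\subset X$ with $\lambda(E_n)\geq1/4$ such that
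$$\sup_{z\in E_n}d(T^{q_n}z,z)\to0\qquad\text{and}\qquad\osc_{E_n}S_{q_n}f\leq K.$$
Then $T^f$ is not mixing.
\end{proposition}

\begin{proof}
Let $\mu$ be the normalized invariant measure of $T^f$ and let $\tau=\inf f$. Let $t_n$ be one of the values of $S_{q_n}f$ on $E_n$, so that $t_n\to\infty$. Cut $X$ into short arcs of equal length. One of them, $P$, satisfies $\lambda(P\cap E_n)\geq\lambda(P)/4$ for infinitely many $n$. Let $P'$ be the concentric arc of triple length, and set
$$B=P\times[0,\tau),\qquad B'=\{T^f_t(z,0):z\in P',\ |t|\leq K+\tau\}.$$
The set $B'$ is covered by a number of flow translates of $P'\times[0,\tau)$ that depends only on $K/\tau$. So $\mu(B')<1/4$ if the arcs are short enough. For large $n$, $z\in P\cap E_n$ and $0\leq t<\tau$,
$$T^f_{t_n}(z,t)=T^f_{t+t_n-S_{q_n}f(z)}(T^{q_n}z,0)\in B'.$$
Thus $\mu(B\cap T^f_{-t_n}B')\geq\mu(B)/4$ for infinitely many $n$, whereas mixing would give the limit $\mu(B)\mu(B')<\mu(B)/4$.
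\end{proof}

\subsection{A criterion at periodic parameters}

This subsection applies without change to $F_A$. The \emph{poles} of $F$ are the points where it is infinite. They include the discontinuities of $T$.

\begin{definition}
A parameter has a \emph{$C$-flat tower of height $q$} if there is a closed arc $I\subset X$ of length $1/(2q)$ such that the arcs $I,TI,\dots,T^{q-1}I$ are disjoint and contain no pole, $T^q$ is the identity on $I$, and $\osc_IS_qF\leq C$.
\end{definition}

\begin{proposition}\label{prop:crit}
Suppose that there is a constant $C$ such that, for every $n$, the parameters with a $C$-flat tower of height at least $n$ are dense. Then, for a residual set of parameters, $T^f$ is not mixing for any roof $f$ of type $F$.
\end{proposition}

\begin{proof}
Fix $n$ and a parameter with a $C$-flat tower of height $q\geq n$. The union $E$ of its levels is compact and invariant, and $\lambda(E)=1/4$. On $E$ the sum $S_qF$ is constant along orbits, so $\osc_ES_qF\leq C$. Enlarge the levels slightly to disjoint open arcs $I_0,\dots,I_{q-1}$.

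Away from the poles, $Tz$ and $F(z)$ are jointly continuous in $z$ and the parameter. Our parameter therefore has an open neighborhood in which, with the same $q$, $E$ and $I_k$:
\begin{enumerate}
\item[B1.] for $z\in E$, the points $z,Tz,\dots,T^{q-1}z$ visit each $I_k$ exactly once;
\item[B2.] $d(T^qz,z)<1/n$ for $z\in E$;
\item[B3.] $\osc_ES_qF\leq C+1$.
\end{enumerate}
The union $\mathcal O_n$ of all these neighborhoods is open and dense.

Take a parameter in $\bigcap_n\mathcal O_n$ and a roof $f=F+g$ of type $F$. For each $n$ we have $q\geq n$ and $E$ satisfying B1--B3. Pairing the points of two orbits that lie in the same $I_k$, we get $\osc_ES_qg\leq\Var(g)$ from B1. Proposition \ref{prop:koch} now applies with $K=C+1+\Var(g)$.
\end{proof}

\section{Ergodic sums on invariant graphs}\label{sec:sums}

In this section $N$ is a positive even integer, and the length of the slit is tied to $\alpha$ by
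\begin{equation}\label{eq:tie}
\beta\equiv N\alpha\pmod 2.
\end{equation}
Set
$$u_\alpha(x)=\sum_{i=0}^{N-1}\lfloor x-i\alpha\rfloor\bmod 2.$$
Since $N$ is even, $u_\alpha$ is a function from $\T$ to $\Z_2$. It changes value at each of the points $0,\alpha,\dots,(N-1)\alpha$ and nowhere else, with two coinciding jumps cancelling.

\begin{lemma}\label{lem:graph}
The graphs of $u_\alpha$ and $u_\alpha+1$ are $T$-invariant.
\end{lemma}

\begin{proof}
The sum telescopes. Modulo $2$,
$$u_\alpha(x+\alpha)-u_\alpha(x)=\lfloor x+\alpha\rfloor-\lfloor x+\alpha-N\alpha\rfloor
=\lfloor x+\alpha\rfloor-\lfloor x+\alpha-\beta\rfloor=\chi_{[0,\beta)}(x+\alpha).\qedhere$$
\end{proof}

\begin{lemma}\label{lem:tower}
Let $\alpha=r/q$ in lowest terms and choose one of the two graphs. Let $z_t$ be its point above $t/q$, and let $I=\{z_t:1/4\leq t\leq3/4\}$.
\begin{enumerate}
\item[(i)] The orbit of $z_t$ has period $q$ and consists of the points of the graph above $(m+t)/q$, $0\leq m<q$. The sets $I,\dots,T^{q-1}I$ are disjoint arcs of length $1/(2q)$, and they contain no point above $\frac1q\Z$.
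\item[(ii)] $S_qF_0(z_t)=2\phi(t)$, and $|2\phi'(t)|\leq2\pi$ for $1/4\leq t\leq3/4$.
\end{enumerate}
\end{lemma}

\begin{proof}
The points $x_0,x_1$ and the jumps of $u_\alpha$ lie in $\frac1q\Z$, and the rotation permutes the intervals $[m/q,(m+1)/q)$ cyclically. Together with Lemma \ref{lem:graph}, this gives (i). Part (ii) follows from $\prod_{m=0}^{q-1}|2\sin\pi(x+m/q)|=|2\sin\pi qx|$ and $\phi'(t)=-\pi\cot\pi t$.
\end{proof}

\begin{lemma}\label{lem:riemann}
Fix $N$, $\alpha_0$, $j\in\Z_2$ and a Riemann integrable function $\gamma$ on $\T$. If $\alpha=r/q\to\alpha_0$ and $q\to\infty$, then uniformly in $t\in[1/4,3/4]$,
$$\frac1q\sum_{\substack{0\leq m<q\\ u_\alpha((m+t)/q)=j}}\gamma\Big(\frac{m+t}q\Big)\longrightarrow\int_{\{u_{\alpha_0}=j\}}\gamma(x)\,dx.$$
\end{lemma}

\begin{proof}
The functions $u_\alpha$ and $u_{\alpha_0}$ agree outside $N$ arcs of length at most $N|\alpha-\alpha_0|$. Replacing one by the other changes $o(q)$ terms and leaves a Riemann sum.
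\end{proof}

\section{Proof of Theorem A}\label{sec:A}

The following lemma tells us where to put the loops.

\begin{lemma}\label{lem:gap}
Let $G\subset\T$ be a finite union of non-degenerate arcs with disjoint closures, and let $(a,b)$ be a component of $\T\setminus\overline G$. Then there is $p\in(a,b)$ with
$$\int_G\psi'(x-p)\,dx=0.$$
\end{lemma}

\begin{proof}
For $p\in(a,b)$ the integral equals $\sum\big(\psi(e-p)-\psi(c-p)\big)$, summed over the arcs $[c,e]$ of $\overline G$. It is continuous in $p$. As $p\downarrow a$, the term $\psi(a-p)$ tends to $+\infty$ and the others stay bounded. As $p\uparrow b$, the term $-\psi(b-p)$ tends to $-\infty$ and the others stay bounded. The intermediate value theorem gives $p$.
\end{proof}

\begin{proof}[Proof of (i) of Theorem A]
We check the hypothesis of Proposition \ref{prop:crit} with $C=4$. Fix $\varepsilon>0$ and a parameter $(\alpha_0,\beta^*,p^*)$ with $\alpha_0$ irrational.

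The even multiples of $\alpha_0$ are dense modulo $2$. So there are arbitrarily large even $N$ with $N\alpha_0\equiv\beta_0\pmod2$ for some $\beta_0\in(0,1)$ within $\varepsilon$ of $\beta^*$. Fix such an $N$, so large that the points $0,\alpha_0,\dots,(N-1)\alpha_0$ cut $\T$ into arcs shorter than $\varepsilon/2$. These arcs lie alternately in $G=\{u_{\alpha_0}=0\}$ and in its complement. By Lemma \ref{lem:gap}, for each $i$ there is $p_i\notin\overline G$ within $\varepsilon$ of $p_i^*$ such that
\begin{equation}\label{eq:zero}
\int_G\psi'(x-p_i)\,dx=0.
\end{equation}

Keep $N$ and $p$ fixed, let $\alpha=r/q\to\alpha_0$, and define $\beta$ by \eqref{eq:tie}. Then $q\to\infty$ and $\beta\to\beta_0$. Consider the tower of Lemma \ref{lem:tower} in the graph of $u_\alpha$. For $\alpha$ close to $\alpha_0$ we have $u_\alpha=1$ on a fixed neighborhood of each $p_i$. So the poles $(p_i,0)$ are off the graph, and the tower contains no pole. Moreover,
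$$\frac d{dt}S_qF(z_t)=2\phi'(t)+\sum_{i=1}^\ell\ \frac1q\sum_{\substack{0\leq m<q\\ u_\alpha((m+t)/q)=0}}\psi'\Big(\frac{m+t}q-p_i\Big).$$
Apply Lemma \ref{lem:riemann} to $\psi'(\cdot-p_i)$, redefined as $0$ on that neighborhood of $p_i$. By \eqref{eq:zero}, the double sum tends to $0$ uniformly in $t$. The derivative is therefore eventually at most $2\pi+1<8$ in absolute value. Since $t$ ranges over an interval of length $1/2$, the tower is $4$-flat.
\end{proof}

\section{Proof of Theorem B}\label{sec:B}

The poles of $F_A$ cannot be moved independently of $\alpha$ and $\beta$. Instead we adjust the length of the arc of the invariant graph next to the pole $(0,1)$. The balance between two scales obtained in this way is the one behind \cite{FKZ}. At rational parameters it reduces to comparing harmonic sums.

\begin{proof}[Proof of (i) of Theorem B]
Consider the pairs $(\alpha_0,\beta_0)\in(0,1)^2$ such that $\alpha_0=r_0/q_0$ in lowest terms and $\beta_0\equiv N\alpha_0\pmod2$ for an even $N$ with $q_0<N\leq2q_0$. These pairs are dense. Indeed, given an irrational $\alpha^*$, choose $k\geq0$ so that $-2k\alpha^*$ is close to a given $\beta^*$ modulo $2$. Then take $r_0/q_0$ close to $\alpha^*$ with $q_0>2k$, and put $N=2q_0-2k$. Fix one such pair.

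Let $\alpha=r/q$, in lowest terms, be slightly larger than $\alpha_0$. Define $\beta$ by \eqref{eq:tie} and put $s=q_0r-r_0q>0$. The only jumps of $u_\alpha$ in the arc $D=(-1/(2q_0),1/(2q_0))$ are $0$ and $q_0\alpha\equiv s/q$. Choose the graph that, above $D$, lies on the circle $j=1$ exactly over $[0,s/q)$. It is the graph of $u_\alpha+c$, where $c\in\Z_2$ does not depend on $\alpha$. Set
$$L=\int_{\{u_{\alpha_0}+c=1\}\setminus D}\phi'(x)\,dx.$$

All poles of $F_A$ lie above $\frac1q\Z$, so the tower of Lemma \ref{lem:tower} avoids them. As $\alpha\to\alpha_0$, Lemmas \ref{lem:tower} and \ref{lem:riemann} give
\begin{align*}
\frac d{dt}S_qF_A(z_t)&=2\phi'(t)+\frac1q\sum_{m=0}^{q-1}\psi'\Big(\frac{m+t}q\Big)
+\frac Aq\sum_{m=0}^{s-1}\phi'\Big(\frac{m+t}q\Big)+AL+o(1)\\
&=\log q-A\log s+AL+O(A).
\end{align*}
Here we used $\psi'(x)=-1/x+2/(1-x)$, and $\phi'(x)=-1/x+O(1)$ on $(0,1/2]$. The constant in $O(A)$ is absolute once $\alpha$ is close enough to $\alpha_0$.

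Now let $q\to\infty$ through primes. Choose $s\equiv-r_0q\pmod{q_0}$ with $|s-e^Lq^{1/A}|\leq q_0$, and put $r=(r_0q+s)/q_0$. Since $A>1$, we have $s\to\infty$ and $s/q\to0$. Thus $r/q$ is eventually in lowest terms, $(\alpha,\beta)\to(\alpha_0,\beta_0)$, and $\log q-A\log s+AL\to0$. The towers are therefore eventually $C$-flat, with $C$ depending only on $A$, and Proposition \ref{prop:crit} applies.
\end{proof}

\section{Unique ergodicity}\label{sec:ue}

The map $T$ depends only on $(\alpha,\beta)$, so the following proposition completes the proofs of Theorems A and B.

\begin{proposition}
For a residual set of $(\alpha,\beta)\in(0,1)^2$, the map $T$ is uniquely ergodic and all its forward and backward orbits are dense.
\end{proposition}

\begin{proof}
Let $\sigma(x,j)=(x,j+1)$. If $\alpha=r/q$ in lowest terms and $\beta=k/q$ with $k$ odd, then every orbit changes circle exactly $k$ times in $q$ steps, so $T^q=\sigma$. These parameters are dense. For fixed $q$, the integral $\int d(T^qz,\sigma z)\,d\lambda(z)$ is continuous in $(\alpha,\beta)$, by dominated convergence. Hence, for each $n$, the parameters for which it is less than $1/n$ for some $q=q_n$ form an open dense set. Take a parameter in all of these sets, with $\alpha$ irrational.

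Then $v\circ T^{q_n}\to v\circ\sigma$ in $L^1(\lambda)$ for every Lipschitz function $v$. Since all these maps preserve $\lambda$, the same holds for every $v\in L^1(\lambda)$. If $v$ is $T$-invariant, we get $v=v\circ\sigma$. So $v$ is a function of $x$ that is invariant under an irrational rotation, and it is constant. Thus $\lambda$ is ergodic.

Any $T$-invariant probability measure projects to Lebesgue measure on $\T$. It is therefore at most $2\lambda$, and it equals $\lambda$ by ergodicity. Finally, any weak limit of the empirical measures of a half-orbit also projects to Lebesgue measure. It gives no mass to the discontinuities of $T$, so it is invariant and equals $\lambda$. In particular, the half-orbit is dense.
\end{proof}

\end{document}
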